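\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\bR}{\mathbf R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathfrak M^\bullet}
\newcommand{\La}{\mathfrak L^\bullet}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Simple modules, cluster monomials and the quantum dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a conjecture of Hernandez and Leclerc, Nakajima identified a
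Grothendieck ring attached to a bipartite graph with a cluster algebra, and
showed that the cluster monomials are classes of simple modules. We give a
short proof. The truncated $q,t$-character of a simple module is
characterized by bar invariance and by the property that it becomes a
monomial modulo $t^{-1}$ after multiplication by a product of quantum
dilogarithms. This property survives mutation, and a cluster monomial has it
in its own seed. We use no Fourier transform, cluster category, $R$-matrix
or sign coherence theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Monoidal categorification}
Hernandez and Leclerc \cite{HL} defined a monoidal category $\mathscr C_1$ of
representations of a quantum affine algebra of type $ADE$. They conjectured
that its Grothendieck ring is a cluster algebra whose cluster monomials are
the simple modules, and proved this in types $A$ and $D_4$. Nakajima
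\cite{Na3} settled the conjecture and extended its main assertion to all
bipartite graphs.

Fix a finite bipartite graph with vertex set $I=I_0\sqcup I_1$ and adjacency
matrix $(a_{ij})$. Let $\bR$ be the ring denoted by $\bR_{\ell=1}$ in
\cite{Na3}. It is defined by perverse sheaves on graded quiver varieties and
has a base $\{L(W)\}$ of \emph{simple modules}. In type $ADE$ it is the
Grothendieck ring of $\mathscr C_1$. We write $\otimes$ for its product in
all types. A simple module $L$ is \emph{real} if $L\otimes L$ is simple, and
\emph{prime} if it is not a product of two nontrivial simple modules.

Let $\A$ be the cluster algebra of the \emph{$\mathbf x$-quiver}. This has
mutable vertices $x_i$ and frozen vertices $f_i$ $(i\in I)$. For $i\in I_0$
and $j\in I_1$ it has arrows $f_i\to x_i$ and $x_j\to f_j$, and $a_{ij}$
arrows $x_i\to x_j$. The frozen variables are not inverted.

\begin{Theorem}[Nakajima]\label{thm:main}
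\textup{(1)} The truncated $q$-character is a ring isomorphism $\bR\cong\A$.

\textup{(2)} Every cluster monomial is a real simple module. It is the tensor
product of the simple modules given by its cluster variables, and these are
prime.

\textup{(3)} The Laurent expansion of a simple module, in particular of a
cluster monomial, in any cluster has nonnegative coefficients. The cluster
monomials are linearly independent.

\textup{(4)} In type $ADE$ every simple module is a cluster monomial. Hence
$\mathscr C_1$ is a monoidal categorification of $\A$.
\end{Theorem}

The purpose of this article is a short proof of this theorem. It also yields
the quantum form of (1)--(3), first obtained in \cite{KQ}.

\subsection{Earlier proofs}
The difficulty lies in reaching an arbitrary seed. In \cite{Na3} a Fourier
transform expresses the characters of `almost simple' modules through quiver
Grassmannians. The comparison with cluster monomials then uses canonical
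decompositions, tilting theory and the cluster character of Caldero and
Keller \cite{CK}. We bypass that formula (\cite[Theorem~6.3]{Na3}), and
neither use nor reprove it. Kimura and Qin \cite{KQ} carried the same method
to acyclic quivers.

Later proofs apply to much larger classes of cluster algebras. Those of
\cite{KKKO,KKOP} rest on $R$-matrices and on the heads and socles of tensor
products. Qin's proofs \cite{Q1,Q2} compare triangular bases in different
seeds by means of tropical degrees, and rest on sign coherence.

The closest work is the recent preprint of Fei and Liu \cite{FL}. For any
seed with a reddening sequence they construct a lattice common to all seeds,
and obtain the common triangular basis by lifting its residues. The lattice
is defined by limits of products of cluster monomials. Their treatment uses
sign coherence, the quantum separation formula and Qin's correspondence
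between degrees and codegrees. Up to conventions, the congruence below
describes their lattice. What we add is a closed formula for it on standard
modules, and a direct proof of its invariance that needs only the Laurent
phenomenon.

\subsection{First observation}
Let $\chi$ be the truncated $q,t$-character, with values in a quantum torus,
and put $v=t^{-1}$. Let $\Omega$ be the product of one quantum dilogarithm
for each vertex. For the standard module $M(W)$ we find that, up to a power
of $v$,
\[
  \chi(M(W))\,\Omega=X^{w^+}\,\Omega\,X^{w^-},
\]
where $w=w^++w^-$ is the dimension vector of $W$. It follows at once that
$\chi(L(W))$ is the only bar invariant Laurent polynomial $F$ with
\[
  F\,\Omega\equiv X^w \pmod v .
\]

\subsection{Second observation}
A mutation replaces $F\Omega$ by $E(X^y)^{-1}\,F\Omega\,E(X^{-y})$, where $E$
is the quantum dilogarithm. Modulo $v$ this operation only permutes the
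monomials. So the congruence may be tested in any seed, and we test a cluster
monomial in the seed where it is a monomial. The one point to be checked is
that the mutated $\Omega$ is still supported in the positive cone. This
follows from the fact that two polynomials whose product is $1$ are constant
(Lemma~\ref{lem:sign}).

The tools have a history. Mutation was written as conjugation by $E$ by Fock
and Goncharov \cite{FG}. The series $\Omega$ and its mutation rule come from
Donaldson--Thomas theory \cite{KS,Ke}. Multiplication by $\Omega$ underlies
the formulas for Schur indices in \cite{CGS,AG}, where mutation acts as a
unitary operator. To our knowledge the expectation that $F\Omega$ is a
monomial to leading order belongs to the same circle of ideas, and we do not
claim it. The one-variable identity in Proposition~\ref{prop:mut} is a
symmetry of the tetrahedron index of \cite{DGG}.

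\smallskip
In \S\S\ref{sec:cl},\,\ref{sec:qv} we state everything that the proof of
Theorem~\ref{thm:main}(1)--(3) takes from the literature. Part (4) also uses
the finite type classification. The two observations are proved in
\S\S\ref{sec:crit},\,\ref{sec:mut}, and the theorem in \S\ref{sec:proof}. The
last subsection recovers two supplementary results of \cite{Na3}.

\section{Preliminaries (I) -- Quantum cluster algebras}\label{sec:cl}

\subsection{Seeds and series}
Let $\Gamma$ be a lattice with a skew-symmetric integral form
$\pr{\ }{\ }$. The quantum torus $\T$ is the $\Z[v^{\pm1}]$-algebra with base
$\{X^m\}_{m\in\Gamma}$ and product $X^mX^{m'}=v^{\pr m{m'}}X^{m+m'}$. The
\emph{bar involution} is the anti-automorphism fixing each $X^m$ and
inverting $v$.

A \emph{seed} $s$ consists of a base $(e_i)_{i\in I\sqcup I_{\rm fr}}$ of
$\Gamma$ and vectors $(y_j)_{j\in I}$ with $\pr{e_i}{y_j}=\delta_{ij}$. Its
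exchange matrix is defined by $y_j=\sum_i b_{ij}e_i$. This is a quantum seed
of \cite{BZ}, with $q^{1/2}=v^{-1}$ and $\Lambda=-\pr{\ }{\ }$. Negating all
$e_i$ and $y_j$ gives a seed $-s$. We put $\Gamma_s^+=\sum_j\N y_j$, and call
$a\in\Gamma$ \emph{dominant} if $\pr a{y_j}\ge0$ for all $j$. This means that
the mutable coordinates of $a$ are nonnegative.

The formal sums $\sum Z_mX^m$ with $Z_m\in\Z((v))$, supported in finitely
many translates of $\Gamma_s^+$, form a ring $\widehat\T_s\supset\T$. An
\emph{$s$-series} is an element supported in $\Gamma_s^+$ with constant term
$1$. It is invertible. We write $Z\equiv Z'$ if all coefficients of $Z-Z'$
lie in $v\Z[[v]]$.

If $K\equiv1$ is an $s$-series and $a$, $-b$ are dominant, then
\begin{equation}\label{eq:dom}
  v^{-\pr ab}X^aKX^b=\sum_d v^{\pr{a-b}d}K_dX^{a+b+d}\equiv X^{a+b}.
\end{equation}

\subsection{Mutation}
The quantum dilogarithm is
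\[
  E(u)=\prod_{r\ge0}(1+v^{2r+1}u)^{-1}
      =\sum_{r\ge0}\frac{(-v)^r\,u^r}{(1-v^2)\cdots(1-v^{2r})}.
\]
We write $E_y=E(X^y)$. For $N\ge0$ put
\[
  D_N(u)=\frac{E(v^Nu)}{E(v^{-N}u)}=\prod_{r=0}^{N-1}(1+v^{2r+1-N}u)
        =\sum_r\qb Nr u^r .
\]
The Gaussian binomials here are the bar invariant ones, and
$D_N(u)=u^ND_N(u^{-1})$.

Fix $k\in I$ and let $y=y_k$. A \emph{line} is a coset $m+\Z y$. The integer
$n=\pr my$ depends only on the line. We identify a sum $\sum_rp_rX^{m+ry}$
with $\sum_rp_ru^r$. Then
\begin{equation}\label{eq:line}
  \text{$f(X^y)$ acts from the left as $f(v^{-n}u)$, and from the right as
  $f(v^nu)$.}
\end{equation}
In particular
\begin{equation}\label{eq:conj}
  \text{$Z\mapsto E_yZE_y^{-1}$ multiplies by $D_{-n}$ if $n\le0$, and divides
  by $D_n$ if $n\ge0$.}
\end{equation}

Put $[n]_+=\max(n,0)$. The mutated seed $s'=\mu_ks$ is given by
\[
  e_k'=-e_k+\sum_i[-b_{ik}]_+e_i,\qquad y_k'=-y,\qquad
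  y_j'=y_j+[\pr{y_j}y]_+\,y\quad(j\ne k),
\]
and $e_i'=e_i$ for $i\neq k$. Note that $\mu_k(-s)=-s'$. By \eqref{eq:conj},
conjugation by $E_y$ fixes $X^{e_i'}$ for $i\ne k$, and sends $X^{e_k'}$ to
$X^{e_k'}+X^{e_k'+y}$. This is the quantum exchange relation. Therefore
\[
  \U(s)=\{F\in\T\mid E_{y_j}^{-1}FE_{y_j}\in\T\text{ for all }j\in I\}
\]
is the upper bound of \cite{BZ}. It depends only on the vectors $y_j$. The
condition for $j=k$ says that on each line with $n<0$ the part of $F$ is
divisible by $D_{-n}$. In particular $X^a\in\U(s)$ if and only if $a$ is
dominant.

The quantum Laurent phenomenon is the mutation invariance of the upper bound:

\begin{Theorem}[{\cite[Theorem~5.1]{BZ}}]\label{thm:BZ}
We have $E_y\,\U(s')=\U(s)\,E_y$.
\end{Theorem}

For a sequence of mutations $s_0,s_1,\dots,s_r$, the conjugations compose to
an isomorphism
\begin{equation}\label{eq:Theta}
  \Theta\colon\U(s_r)\to\U(s_0).
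\end{equation}
It commutes with the bar involution by \eqref{eq:conj}. The \emph{quantum
cluster monomials} are the elements $\Theta(X^a)$, where all coordinates of
$a$ in the base of $s_r$ are nonnegative. At $v=1$ they become the ordinary
cluster monomials.

We also use the sharp form of the ordinary Laurent phenomenon
\cite[Proposition~11.2]{FZ2}:
\begin{equation}\label{eq:frozen}
  \begin{minipage}{0.8\textwidth}
  In the expansion of a cluster variable in any cluster, the frozen variables
  have nonnegative exponents.
  \end{minipage}
\end{equation}

\section{Preliminaries (II) -- Graded quiver varieties}\label{sec:qv}

\subsection{Standard and simple modules}
Put $\xi_i=0$ for $i\in I_0$ and $\xi_i=1$ for $i\in I_1$. The modules of
$\mathscr C_1$ are indexed by graded vector spaces $W$ with components
$W_i^-=W_i(q^{\xi_i})$ and $W_i^+=W_i(q^{\xi_i+2})$. Let $\Gamma$ be the
lattice with base $\{\epsilon_i^\pm\}_{i\in I}$, and write $m_i^\pm$ for the
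coordinates of $m$. We put $w=\dim W=w^++w^-$, where
$w^\pm=\sum_i w_i^\pm\epsilon_i^\pm$. Define
\[
  y_i=-\epsilon_i^+-\epsilon_i^-+\sum_ja_{ij}\epsilon_j^-\quad(i\in I_0),\qquad
  y_j=-\epsilon_j^+-\epsilon_j^-+\sum_ia_{ij}\epsilon_i^+\quad(j\in I_1),
\]
and $\nu y=\sum\nu_iy_i$ for $\nu\in\N^I$. In the notation of \cite{Na3},
$X^w$ is $e^W$ and $X^{y_i}$ is $V_{i,q^{\xi_i+1}}$.

The truncated character \cite[\S6]{HL} involves only the graded quiver
varieties $\M(\nu,W)$ for which $V$ has a single component $V_i$ at each
vertex, of degree $q^{\xi_i+1}$ and dimension $\nu_i$. Such a variety
parametrizes, modulo $\prod\operatorname{GL}(V_i)$, the stable collections of
maps
\[
  \alpha_i\colon W_i^+\to V_i,\qquad \beta_i\colon V_i\to W_i^-,\qquad
  B_h\colon V_j\to V_i .
\]
There is one $B_h$ for each edge $h$ joining $j\in I_1$ to $i\in I_0$. The
moment map vanishes for degree reasons. \emph{Stable} means that
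$\operatorname{Ker}\beta$ contains no nonzero $B$-invariant graded subspace.
The central fiber $\La(\nu,W)$ is the locus where all composites
$\beta\alpha$ and $\beta B_h\alpha$ vanish.

Let $\bR_t$ be the $t$-deformation of $\bR$, let $\chi$ be the truncated
$q,t$-character, and put $v=t^{-1}$. We use three foundational facts from
\cite{Na1,Na2,VV}. For arbitrary graphs they are recalled in
\cite[\S3]{Na3}; see also \cite{KQ}.

\begin{itemize}
\item[(R1)] The standard modules $M(W)$ and the simple modules $L(W)$ are two
$\Z[v^{\pm1}]$-bases of $\bR_t$, and
\[
  L(W)\in M(W)+\sum_{W'}v\Z[v]\,M(W').
\]
The sum is finite, and $w'=w+\nu y$ with $\nu\ne0$.

\item[(R2)] The character $\chi(L(W))$ is bar invariant, and
\[
  \chi(M(W))=\sum_{\nu,\,l}v^{\dim\M(\nu,W)-l}\,
  \dim H_l(\La(\nu,W))\,X^{w+\nu y}.
\]

\item[(R3)] The map $\chi\colon\bR_t\to\T$ is a ring homomorphism, for a
skew-symmetric form on $\Gamma$ satisfying $\pr m{y_i}=m_i^+-m_i^-$. The
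structure constants of the base $\{L(W)\}$ lie in $\N[v^{\pm1}]$.
\end{itemize}

The form in (R3) is $-\varepsilon$ in the notation of \cite[\S3]{Na3}. The
first two facts express the support condition and the self-duality of
intersection cohomology complexes. They are instances of results valid for
all graded quiver varieties, and involve no cluster theory.

\subsection{The initial seed}\label{subsec:init}
By (R3), the vectors $y_i$ and the base
\[
  e_i=\epsilon_i^+,\qquad e_{i'}=\epsilon_i^++\epsilon_i^-\qquad(i\in I)
\]
form a seed $s_0$, in which $X^{e_{i'}}=f_i$ is frozen. The exponent of $f_i$
in $X^m$ is $m_i^-$. We have
\begin{equation}\label{eq:yy}
  \pr{y_j}{y_i}=a_{ij}\qquad(j\in I_1,\ i\in I_0),
\end{equation}
and the form vanishes on two $y$'s from the same part.

Mutate $s_0$ once at every vertex of $I_1$, and then once at every vertex of
$I_0$. By \eqref{eq:yy}, the mutation at $k$ only negates $y_k$ and replaces
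$\epsilon_k^+$ by $\epsilon_k^-$. After the first half the exchange matrix is
that of the $\mathbf x$-quiver. So the cluster algebra of $s_0$ at $v=1$ is
$\A$. At the end we reach a seed $s_-$ with mutable base vectors
$\epsilon_i^-$ and with vectors $-y_i$. Thus $\U(s_-)=\U(-s_0)$. For this
sequence, $\Theta$ is conjugation by the $s_0$-series
\[
  \Omega=\prod_{j\in I_1}E_{y_j}\prod_{i\in I_0}E_{y_i}.
\]
Since $E\equiv1$ and the integers \eqref{eq:yy} are nonnegative, we get
\begin{equation}\label{eq:Omega}
  \Omega\equiv1,\qquad \Omega\,\U(-s_0)=\U(s_0)\,\Omega .
\end{equation}

\section{A criterion for simple modules}\label{sec:crit}

\subsection{Standard modules}

\begin{Proposition}\label{prop:std}
We have
$\chi(M(W))=v^{-\pr{w^+}{w^-}}\,X^{w^+}\,\Omega X^{w^-}\Omega^{-1}$.
\end{Proposition}

\begin{proof}
We first describe $\M(\nu,W)$, as in \cite[\S4]{Na3}. Consider the maps
\[
  \beta_i\colon V_i\to W_i^-\quad(i\in I_0),\qquad
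  (\beta_j,B)\colon V_j\to W_j^-\oplus\bigoplus_iV_i^{\oplus a_{ij}}
  \quad(j\in I_1).
\]
Their kernels form a $B$-invariant subspace of $\operatorname{Ker}\beta$.
Conversely, if they are injective, any such subspace vanishes on $I_0$ and
then on $I_1$. So stability means that these maps are injective. Hence the
pairs $(B,\beta)$ modulo the group form a tower of Grassmann bundles. As
$\alpha$ is arbitrary, $\M(\nu,W)$ is a vector bundle of rank
$\sum\nu_iw_i^+$ over this tower. By injectivity, $\La(\nu,W)$ is the zero
section. By (R2), the coefficient of $X^{w+\nu y}$ in $\chi(M(W))$ is
therefore
\[
  v^{\sum\nu_iw_i^+}\prod_{i\in I_0}\qb{w_i^-}{\nu_i}
  \prod_{j\in I_1}\qb{w_j^-+\sum_ia_{ij}\nu_i}{\nu_j}.
\]

Now compute the right hand side by \eqref{eq:conj}. Conjugating $X^{w^-}$ by
the $E_{y_i}$ with $i\in I_0$ gives the first product, since
$\pr{w^-}{y_i}=-w_i^-$. Conjugating by the $E_{y_j}$ with $j\in I_1$ gives
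the second, by \eqref{eq:yy}. Left multiplication by
$v^{-\pr{w^+}{w^-}}X^{w^+}$ gives the power of $v$.
\end{proof}

\subsection{Simple modules}
We order $\Gamma$ by $m\le m'\iff m'-m\in\Gamma_{s_0}^+$.

\begin{Theorem}\label{thm:crit}
\textup{(1)} For each $g\in\Gamma$ there is at most one bar invariant
$F\in\T$ with $F\Omega\equiv X^g$. It has the form
$F=X^g+\sum_{m>g}F_mX^m$.

\textup{(2)} For $g=w$, the element $\chi(L(W))$ is this $F$.
\end{Theorem}

\begin{proof}
(1) Let $F\in\T$ be bar invariant and let $m$ be minimal in $\supp F$. The
coefficient of $X^m$ in $F\Omega$ is the nonzero bar invariant Laurent
polynomial $F_m$. It cannot lie in $v\Z[[v]]$, and it lies in $1+v\Z[[v]]$
only if it equals $1$. Hence $F\Omega\equiv0$ forces $F=0$, and
$F\Omega\equiv X^g$ forces $m=g$ and $F_g=1$.

(2) The vectors $w^+$ and $-w^-$ are dominant. Proposition~\ref{prop:std} and
\eqref{eq:dom} give $\chi(M(W))\Omega\equiv X^w$ for every $W$. By (R1) we
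get $\chi(L(W))\Omega\equiv X^w$, and (R2) gives the bar invariance.
\end{proof}

We call $g$ the \emph{leading exponent} of $F$.

\section{The criterion under mutation}\label{sec:mut}

In this section $s$ is an arbitrary seed, and $h=\sum_{j\in I}e_j$.

\subsection{Two lemmas on supports}

\begin{Lemma}\label{lem:fg}
Let $K$ be an $s$-series and $c\in\Gamma$. Suppose that $\pr cd>0$ for all
nonzero $d\in\supp K$, and that $KX^{-c}K^{-1}\in\T$. Then the monoid
$\Sigma$ generated by $\supp K$ is finitely generated.
\end{Lemma}

\begin{proof}
The element $P=X^cKX^{-c}K^{-1}$ has constant term $1$ and finite support
contained in $\Sigma$. Comparing coefficients in $X^cKX^{-c}=PK$ gives
\[
  (v^{2\pr cd}-1)K_d=\sum_{d'\ne0}v^{\pr{d'}d}P_{d'}K_{d-d'} .
\]
So each nonzero $d\in\supp K$ is the sum of a nonzero element of $\supp P$
and an element of $\supp K$. By induction on $\pr cd$, the set $\supp P$
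generates $\Sigma$.
\end{proof}

\begin{Lemma}\label{lem:sign}
Let $K$ be an $s$-series and $a\in\Gamma$. If $KX^{-h}K^{-1}$ and $K^{-1}X^aK$
both lie in $\T$, then $\pr ad\ge0$ for all $d\in\supp K$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:fg} with $c=h$, the monoid $\Sigma$ spans a strictly convex
polyhedral cone. It suffices to prove $\pr ad\ge0$ for the primitive vector
$d$ of an extremal ray. On series supported in $\Sigma$, discarding the terms
outside this ray is a ring homomorphism. It sends $K$ to $\gamma(X^d)$, where
$\gamma(u)\ne1$ is a power series with constant term $1$. Put
\[
  \psi_n(u)=\gamma(v^{2n}u)/\gamma(u),\qquad\text{so that}\qquad
  \psi_{n+n'}(u)=\psi_n(v^{2n'}u)\,\psi_{n'}(u).
\]
The integers $n$ for which $\psi_n$ is a polynomial in $u$ thus form a
monoid. Restricting $X^hKX^{-h}K^{-1}$ and $K^{-1}X^aKX^{-a}$ to the ray, we
see that this monoid contains $\pr hd>0$ and $\pr ad$.

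Suppose $\pr ad<0$. Then the monoid contains both $n$ and $-n$ for some
$n>0$. The polynomials $\psi_{-n}(v^{2n}u)$ and $\psi_n(u)$ have product $1$,
so $\psi_n=1$. This means $\gamma(v^{2n}u)=\gamma(u)$, which gives
$\gamma=1$, a contradiction.
\end{proof}

\subsection{Mutation of the series $\Omega$}

\begin{Definition}
A \emph{DT series} for $s$ is an $s$-series $\Omega$ such that
$\Omega\,\U(-s)=\U(s)\,\Omega$.
\end{Definition}

For the rest of this section, let $\Omega$ be a DT series for $s$. Fix
$k\in I$, and put $s'=\mu_ks$, $y=y_k$ and
\[
  G=E_y^{-1}\Omega,\qquad H=\Omega E_y^{-1}.
\]

\begin{Proposition}\label{prop:DT}
\textup{(1)} $G$ is an $s'$-series, and $\Omega'=GE_{-y}$ is a DT series for
$s'$.

\textup{(2)} Both $G$ and $H$ have finitely many terms on each line.
\end{Proposition}

\begin{proof}
(1) By Theorem~\ref{thm:BZ} we have $G\,\U(-s)=\U(s')\,G$. Since
$X^{-h}\in\U(-s)$ and $X^{e_k'}\in\U(s')$, Lemma~\ref{lem:sign} applies to
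the $s$-series $G$ with $a=e_k'$. Hence $\pr{e_k'}d\ge0$ on $\supp G$. For
$j\ne k$ we have $\pr{e_j'}d=\pr{e_j}d\ge0$ there as well. As
$d=\sum_j\pr{e_j'}d\,y_j'$, the series $G$ is an $s'$-series. So is
$\Omega'$, because $y_k'=-y$. Theorem~\ref{thm:BZ} for the seed $-s$ now
gives, in $\widehat\T_{s'}$,
\[
  \Omega'\,\U(-s')=G\,\U(-s)\,E_{-y}=\U(s')\,\Omega' .
\]

(2) Since $\pr{e_k'}y=-1$, the part of $G$ on the line $\Z y$ is $1$. The
same holds for $H=E_yGE_y^{-1}$. Hence $c=h-e_k$ pairs positively with every
nonzero element of either support. The monomial $X^{-c}$ lies in $\U(-s)$ and
commutes with $E_y$. Therefore
\[
  GX^{-c}G^{-1}\in\U(s'),\qquad
  HX^{-c}H^{-1}=\Omega X^{-c}\Omega^{-1}\in\U(s).
\]
By Lemma~\ref{lem:fg}, each support lies in a monoid generated by finitely
many vectors on which $\pr c\cdot$ is positive. Such a monoid has finitely
many points in each level set of $\pr c\cdot$, and every line lies in a level
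set.
\end{proof}

\subsection{Invariance of the congruence}
Define $\phi(m)=m+[\pr my]_+\,y$. It translates each line, so it is a
bijection of $\Gamma$.

\begin{Proposition}\label{prop:mut}
Let $F\in\U(s)$ and $F'=E_y^{-1}FE_y\in\U(s')$. For every $g\in\Gamma$,
\[
  F\Omega\equiv X^g\iff F'\Omega'\equiv X^{\phi(g)}.
\]
\end{Proposition}

\begin{proof}
Put $Z=F\Omega$ and $Z'=F'\Omega'$. Then
\[
  E_y^{-1}Z=F'G,\qquad ZE_y^{-1}=FH,\qquad Z'=(F'G)E_{-y}.
\]
Fix a line $m+\Z y$ with $n=\pr my$, and let $z$, $z'$ be the parts of $Z$,
$Z'$ on it. By \eqref{eq:line} and Proposition~\ref{prop:DT}(2), both
$z/E(v^{-n}u)$ and $z/E(v^nu)$ are Laurent polynomials in $u$. In particular
\[
  z=p(u)\,E(v^{|n|}u)\qquad\text{with }p\in\Z((v))[u^{\pm1}].
\]
The part of $F'G$ on the line is then $p\,D_{[n]_+}$. Using \eqref{eq:line}
again, and then $D_N(u)=u^ND_N(u^{-1})$, we obtain
\[
  z'=p(u)\,D_{[n]_+}(u)\,E(v^{-n}u^{-1})
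    =u^{[n]_+}\,p(u)\,E(v^{|n|}u^{-1}).
\]
The series $E(v^{|n|}u^{\pm1})$ and their inverses are $\equiv1$. So if one
of $z$, $p$, $z'$ has all its coefficients in $\Z[[v]]$, then all three do,
and in that case $z'\equiv u^{[n]_+}z$. The assertion follows by applying
this to every line.
\end{proof}

\begin{Example}
In type $A_2$ let $I_0=\{1\}$, $I_1=\{2\}$ and
$w=\epsilon_1^-+\epsilon_2^+$. Then $\chi(M(W))=X^w+X^{w+y_1}+v$, and so
$\chi(L(W))=X^w+X^{w+y_1}$. Mutation of $s_0$ at $1$ turns this into the
monomial $X^w$. By the pentagon identity,
$\Omega=E_{y_2}E_{y_1}=E_{y_1}E_{y_1+y_2}E_{y_2}$ turns into
$\Omega'=E_{y_1'}E_{y_2'}$, which is again $\equiv1$.
\end{Example}

\section{Cluster monomials are simple modules}\label{sec:proof}

\subsection{Quantum cluster monomials}
We return to the seed $s_0$ and the series $\Omega$ of
\S\ref{subsec:init}. Take a sequence of mutations $s_0,\dots,s_r$, with
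$\Theta$ as in \eqref{eq:Theta}. Let $\phi_1,\dots,\phi_r$ be the
corresponding bijections, and put $\Phi=\phi_1^{-1}\cdots\phi_r^{-1}$.

\begin{Proposition}\label{prop:mono}
Let $a$ be dominant for $s_r$. Put $F=\Theta(X^a)$ and $g=\Phi(a)$.

\textup{(1)} $F$ is bar invariant and $F\Omega\equiv X^g$.

\textup{(2)} If $F$ is a quantum cluster monomial, then $g=\dim W$ for some
$W$, and $F=\chi(L(W))$.
\end{Proposition}

\begin{proof}
(1) By \eqref{eq:Omega}, $\Omega$ is a DT series for $s_0$.
Proposition~\ref{prop:DT} produces DT series $\Omega_1,\dots,\Omega_r$ for
$s_1,\dots,s_r$. Applying Proposition~\ref{prop:mut} to the element $1$ at
each step, we get $\Omega_r\equiv1$. Hence $X^a\Omega_r\equiv X^a$ by
\eqref{eq:dom}. Now apply Proposition~\ref{prop:mut} along the sequence in
the reverse direction. Bar invariance was noted after \eqref{eq:Theta}.

(2) By Theorem~\ref{thm:crit} we only need $g_i^\pm\ge0$. Set $v=1$. By
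\eqref{eq:frozen}, every exponent $m$ of $F$ has $m_i^-\ge0$. As $g$ is one
of these exponents, $g_i^-\ge0$. Put $n=\pr g{y_i}=g_i^+-g_i^-$. If $n\ge0$
we are done. If $n<0$, the part of $F$ on the line $g+\Z y_i$ is a polynomial
in $u$ with constant term $1$, divisible by $(1+u)^{-n}$. So $g+ly_i$ is an
exponent of $F$ for some $l\ge-n$. Hence $0\le g_i^--l\le g_i^-+n=g_i^+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) The elements $\chi(L(W))$ have distinct leading exponents, so $\chi$ is
injective, also at $v=1$. Its image is a ring, and it contains all cluster
variables by Proposition~\ref{prop:mono}. Conversely, by
Proposition~\ref{prop:std}, $\chi(M(W))$ is, up to a power of $v$, the
product of a cluster monomial of $s_0$ and a cluster monomial of $s_-$. So
the image of $\bR_t$ is the quantum cluster algebra, and that of $\bR$ is
$\A$.

(2) By Proposition~\ref{prop:mono} a cluster monomial is simple. So are its
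square and its cluster variables, which gives reality and the factorization.
Suppose that a cluster variable $x$ is a product of two elements of $\A$. In
a cluster containing $x$ both factors are units of the Laurent ring, hence
monomials up to sign. Their mutable exponents are nonnegative because they
lie in the upper bound, and their frozen exponents are nonnegative by
\eqref{eq:frozen}. So one factor is $\pm1$. Thus $x$ is irreducible in $\A$,
and in particular prime.

(3) We argue as in \cite[\S2]{HL}. The cluster monomials belong to a base, so
they are linearly independent. Given a simple module $L$ and a cluster,
multiply $L$ by a monomial in this cluster that clears the denominator. The
product is a linear combination of monomials in the cluster, and these are
distinct simple modules. So its coefficients are structure constants, which
are nonnegative by (R3).

(4) Each $\Phi$ extends to a positively homogeneous homeomorphism of
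$\Gamma_{\mathbb R}$. For dominant $a$, the vector $\Phi(a)$ is the leading
exponent of $\Theta(X^a)$, so $\Phi$ is linear on the dominant cone of $s_r$.
The image of this cone is therefore a polyhedral cone of full dimension,
determined by the cluster. In type $ADE$ there are finitely many clusters
\cite{FZ2}, so the union $C$ of these cones is closed.

The dominant cones of a seed $s$ and of $\mu_ks$ lie on the two sides of a
common facet, and $\phi$ is the identity on the second cone. Hence the
relative interior of every facet of every cone lies in the interior of $C$.
The boundary of $C$ is thus contained in finitely many cones of codimension
two. Their complement is connected, so $C=\Gamma_{\mathbb R}$.

Given $W$, we can now write $w=\Phi(a)$ with $a\in\Gamma$ dominant for some
seed. Theorem~\ref{thm:crit} and Proposition~\ref{prop:mono}(1) give
$\chi(L(W))=\Theta(X^a)$. The frozen coordinates of $a$ are nonnegative by
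part (1) and \eqref{eq:frozen}. So $L(W)$ is a cluster monomial. Together
with (2), this shows that all simple modules are real and that the prime ones
are the cluster variables.
\qed

\subsection{Complements}
Two further statements in \cite[\S7]{Na3} relate simple modules to the
combinatorics of $\A$. They follow from the above and from known properties
of denominator vectors, which are used only here.

\begin{Proposition}
If a tensor product of cluster variables is simple, then these variables lie
in a common cluster.
\end{Proposition}

\begin{proof}
By \cite[\S\S6,\,7]{CL}, two cluster variables $x$, $x'$ lie in a common
cluster if $x$ does not occur in the denominator of $x'$ with respect to a
cluster containing $x$. Moreover, variables that do so pairwise all lie in
one cluster.

By positivity, the product of any two factors $x$, $x'$ is simple. We may
assume that $x$ is mutable. By (R3) their quantum product is a power of $v$
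times a simple module. Applying the bar involution, we see that $x$ and $x'$
commute up to a power of $v$. In a seed where $x=X^{e_k}$, the function
$\pr{e_k}\cdot$ is therefore constant on $\supp x'$. So $x'$ has at most one
term on each line $m+\Z y_k$. Divisibility by $D_{-n}$ then excludes the
lines with $n<0$. Hence $x$ does not occur in the denominator of $x'$.
\end{proof}

Write $(W_i,W_{i'})=(W_i^-,W_i^+)$ for $i\in I_0$, and
$(W_i,W_{i'})=(W_i^+,W_i^-)$ for $i\in I_1$.

\begin{Proposition}
The cluster variables other than the $x_i$ and $f_i$ are exactly the $L(W)$
such that all $W_{i'}$ vanish and $(\dim W_i)_{i\in I}$ is a real Schur root
of the principal part of the quiver.
\end{Proposition}

\begin{proof}
Set $v=1$ and $x_i'=(f_i+\prod_jx_j^{a_{ij}})/x_i$. By
Proposition~\ref{prop:std},
\[
  M(W)=\prod_i(x_i')^{\dim W_i}\,x_i^{\dim W_{i'}}.
\]
The terms $M(W')$ in (R1) satisfy $\dim W'_i=\dim W_i-\nu_i$ and
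$\dim W'_{i'}\ge\dim W_{i'}-\nu_i$.

Let $L(W)$ be a cluster variable with $W_{i'}\neq0$. If $W_i\ne0$, then $f_i$
divides $L(W)$ in $\A$ by Theorem~\ref{thm:crit}, because $f_i$ commutes with
$\Omega$. If $W_i=0$, then $\nu_i=0$ in every term of (R1), so $x_i$ divides
$L(W)$. By irreducibility, $L(W)$ is $f_i$ or $x_i$.

Now let all $W_{i'}$ vanish. The term $\prod_i(f_i/x_i)^{\dim W_i}$ of $M(W)$
is not cancelled in $L(W)$, because each $M(W')$ has a pole of smaller order
along some $x_i$. No $M(W')$ has a pole of larger order. So the denominator
vector of $L(W)$ is $(\dim W_i)_i$. Finally, with respect to an acyclic seed,
the denominator vectors of the non-initial cluster variables are exactly the
real Schur roots \cite{CK}, and they do not depend on the frozen part
\cite[(7.7)]{FZ4}.
\end{proof}

\end{document}
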